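\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Harnack inequality]
 {A short proof of the Strong Maximum Principle\\ and of the Harnack inequality for\\
 hypoelliptic divergence-form operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short, self-contained proof of the Strong Maximum Principle and of the
 Harnack Inequality of Battaglia, Biagi and Bonfiglioli for hypoelliptic
 divergence-form operators $\LL$ on $\RN$. Both results follow from one compactly
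 supported barrier, which we obtain from the Hahn--Banach Theorem and a logarithmic
 energy estimate. The proof uses no Control Theory, no Dirichlet problem, no Green
 kernel and no axiomatic Potential Theory. It requires only that $\LL$ be
 hypoelliptic, so the further assumption that $\LL-\e$ be hypoelliptic for some
 $\e>0$ is removed.
\end{abstract}

\keywords{Hypoelliptic operators; Maximum principles; Harnack inequality; Barriers.}
\subjclass[2020]{Primary: 35B50, 35B45, 35H10; Secondary: 35J70}

\maketitle

\section{Introduction and main results}\label{sec:intro}
 This paper deals with the operators
\begin{equation}\label{eq:L}
 \LL=\frac{1}{V(x)}\sum_{i,j=1}^N\frac{\de}{\de x_i}
 \Big(V(x)\,a_{i,j}(x)\,\frac{\de}{\de x_j}\Big),\qquad x\in\RN.
\end{equation}
 The functions $V$ and $a_{i,j}$ are always real and of class $C^\infty$, with $V>0$
 and with $A(x)=(a_{i,j}(x))_{i,j}$ symmetric and positive semi-definite. A $C^2$
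 solution of $\LL u=0$ on an open set $O$ is called \emph{$\LL$-harmonic}, and
 $\HH_\LL(O)$ is the space of these solutions.

 For H\"ormander operators, the Strong Maximum Principle and the Harnack Inequality
 are due to Bony \cite{Bony}. Battaglia, Biagi and Bonfiglioli \cite{BBB} proved them
 for the operators \eqref{eq:L} without any rank condition, thus covering infinitely
 degenerate examples such as Fedi\u{\i}'s operator
 $\de_{x_1}^2+e^{-2/x_1^2}\,\de_{x_2}^2$, \cite{Fedii}. Their hypotheses are the
 following; the third one enters only in the Harnack Inequality.
\begin{description}
 \item[(NTD)] $A(x)\neq 0$ for all $x\in\RN$.
 \item[(HY)] For every open $U\subseteq\RN$, if $u\in\mathcal{D}'(U)$ and
 $\LL u\in C^\infty(U)$, then $u\in C^\infty(U)$.
 \item[(HY)$_\e$] For some $\e>0$, property (HY) holds with $\LL-\e$ in place of $\LL$.
\end{description}

 In \cite{BBB} the Strong Maximum Principle comes from a Hopf lemma, Bony's theorem on
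 invariant sets, and Amano's theorem \cite{Amano} that hypoellipticity implies
 controllability. The Harnack Inequality takes four more steps: solving the Dirichlet
 problem on a basis of open sets; constructing a smooth, positive, symmetric Green
 kernel for $\LL-\e$; deducing a Weak Harnack Inequality; and applying a theorem of
 Mokobodzki and Brelot \cite{Brelot}. The closest later work known to us is by Kogoj
 and Polidoro \cite{KP}, who allow a general drift and prove a Harnack inequality on
 propagation sets. They assume that the adjoint operator and all the operators
 $\LL-\beta$, $\beta\geq0$, are hypoelliptic, and they too rely on the Dirichlet
 problem, on Bony's Weak Harnack Inequality, on the propagation of maxima and on
 axiomatic Potential Theory.\medskip

 We prove the two main results of \cite{BBB} without these tools, and under (HY) alone.

\begin{theorem}[\textbf{Strong Maximum Principle for $\LL$}]\label{th:SMP}
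 Let $\LL$ in \eqref{eq:L} satisfy \emph{(HY)}. Let $O\subseteq\RN$ be open and
 connected, and let $u\in C^2(O)$ attain its maximum in $O$. Then $u$ is constant in
 each of the following cases:
\begin{enumerate}
 \item[\emph{(1)}] $\LL u\geq0$ on $O$;
 \item[\emph{(2)}] $\LL u-c\,u\geq 0$ on $O$ for some nonnegative $c\in C(O)$, and
 $\max_O u\geq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Strong Harnack Inequality}]\label{th:Harnack}
 Let $\LL$ in \eqref{eq:L} satisfy \emph{(HY)}. Let $O\subseteq\RN$ be open and
 connected, and let $K\subset O$ be compact and non-empty. There is
 $M=M(\LL,O,K)\geq1$ such that all nonnegative $u\in\HH_\LL(O)$ satisfy
\begin{equation}\label{eq:Harnack}
 \sup_K u\leq M\,\inf_K u.
\end{equation}
 Moreover, for each multi-index $\alpha$ there is $M_\alpha=M_\alpha(\LL,O,K)$ such
 that the same functions satisfy $\sup_K|\de^\alpha u|\leq M_\alpha\inf_K u$.
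\end{theorem}

 These statements contain \cite[Theorems 1.3, 1.10 and 1.12]{BBB}. Hypothesis (NTD) is
 absent because it follows easily from (HY), see Remark \ref{rem:NTD}. Whether
 (HY)$_\e$ follows from (HY) is a question raised in \cite[Remark 1.6]{BBB}. We do not
 answer it, but Theorem \ref{th:Harnack} shows that the Harnack Inequality does not
 depend on the answer. As in \cite{BBB}, the constant $M$ is not explicit.

 Both theorems are consequences of the next one, where $C_0^2(O)$ denotes the $C^2$
 functions with compact support in $O$.

\begin{theorem}[\textbf{Barrier}]\label{th:barrier}
 Let $\LL$ in \eqref{eq:L} satisfy \emph{(HY)}. Let $O\subseteq\RN$ be open and
 connected, let $W\subseteq O$ be open and non-empty, let $Q\subset O$ be compact, and
 let $c\in C(O)$. Then there is a nonnegative $\varphi\in C_0^2(O)$ such that
\begin{equation}\label{eq:barrier}
 \varphi\geq1\quad\text{on $Q$},\qquad
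 \LL\varphi\geq c\,\varphi\quad\text{on $O\setminus W$}.
\end{equation}
\end{theorem}

 Used as a comparison function, $\varphi$ carries positivity from $W$ to $Q$, which
 gives the Strong Maximum Principle (Section \ref{sec:SMP}). Used as a test function,
 it carries $L^1$ bounds from $W$ to $Q$, and the Harnack Inequality follows by
 compactness (Section \ref{sec:Harnack}). The barrier is found by duality (Section
 \ref{sec:barrier}): the obstruction to its existence is a nonnegative measure which
 vanishes on $W$ and solves the adjoint equation in a punctured domain. We rule this
 out by showing that \emph{the characteristic function of the zero set of a
 nonnegative solution is again a solution}, hence smooth, hence constant. The only
 theorems we quote, beyond calculus and integration theory, are those of Hahn--Banach,
 Riesz and Arzel\`a--Ascoli, and the Open Mapping Theorem.\medskip

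 The individual devices are not new. The logarithmic estimate in Lemma \ref{lem:zero}
 is Moser's \cite{Moser}. Brezis and Ponce \cite{BP} applied it to zero sets of
 supersolutions (see also \cite[Section 2]{OP}), concluding by the Poincar\'e
 inequality where we conclude by hypoellipticity. The Hahn--Banach alternative in Lemma
 \ref{lem:rho} is of the kind used by Sullivan \cite{Sullivan}, and in the duality
 between subharmonic functions and Jensen measures (see \cite{CR}). Comparison with a
 barrier goes back to Hopf, and explicit barriers with a sign outside a small set are
 standard for uniformly elliptic equations, \cite[Chapter 4]{CC}. In that setting,
 Fabes and Stroock \cite{FS} tested nonnegative adjoint solutions against such a
 function to get $L^1$ doubling, as we do in \eqref{eq:L1}. Lemma \ref{lem:Montel} is
 classical and is also used in \cite[Remark 4.2]{BBB}. Our contribution is to derive
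 the barrier from hypoellipticity alone, and to reduce both theorems to it.

\section{The barrier for $\LL$}\label{sec:barrier}
 In this section we prove Theorem \ref{th:barrier}. From now on $\LL$ satisfies (HY).
 We write
 $$\dd\nu=V\,\dd x,\qquad \Gamma(f,g)=\langle A\nabla f,\nabla g\rangle,\qquad
 \Gamma(f)=\Gamma(f,f)\geq0.$$
 If $f,g$ are $C^2$ on an open set and one of them has compact support there,
 integration by parts gives
\begin{equation}\label{eq:parts}
 \int f\,\LL g\,\dd\nu=-\int\Gamma(f,g)\,\dd\nu=\int g\,\LL f\,\dd\nu.
\end{equation}
 For $f$ and $\Phi$ of class $C^2$, the chain rule reads
\begin{equation}\label{eq:chain}
 \LL(\Phi(f))=\Phi'(f)\,\LL f+\Phi''(f)\,\Gamma(f).
\end{equation}
 Hypoellipticity will be used only in the following form.

\begin{remark}\label{rem:Weyl}
 \emph{Let $\mu$ be a real Radon measure on an open set $U\subseteq\RN$ such that}
\begin{equation}\label{eq:weak}
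 \int_U\LL\psi\,\dd\mu=0\qquad\text{for all $\psi\in C_0^\infty(U)$}.
\end{equation}
 \emph{Then $\dd\mu=h\,\dd\nu$, where $h\in C^\infty(U)$ and $\LL h=0$.}

 Indeed, the adjoint $\LL^*$ with respect to Lebesgue measure satisfies
 $\LL^*(V\psi)=V\LL\psi$. Thus \eqref{eq:weak} says that the distribution $h=\mu/V$
 solves $\LL h=0$, and (HY) applies.
\end{remark}

\begin{lemma}\label{lem:zero}
 Let $U\subseteq\RN$ be open and connected, and let $\mu$ be a nonnegative Radon
 measure on $U$ satisfying \eqref{eq:weak}. If $\mu$ vanishes on a non-empty open
 subset of $U$, then $\mu=0$.
\end{lemma}
\begin{proof}
 By Remark \ref{rem:Weyl}, $\dd\mu=h\,\dd\nu$ with $h$ smooth, nonnegative and
 $\LL$-harmonic. The set $Z=\{h=0\}$ has non-empty interior. For $0<t<1/e$ let
 $w_t=\log(h+t)$, so that $\LL w_t=-\Gamma(w_t)$ by \eqref{eq:chain}. If
 $\eta\in C_0^\infty(U)$, then \eqref{eq:parts} and the Cauchy--Schwarz inequality give
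 $$\int\eta^2\,\Gamma(w_t)\,\dd\nu=2\int\eta\,\Gamma(\eta,w_t)\,\dd\nu
 \leq 2\Big(\int\eta^2\,\Gamma(w_t)\,\dd\nu\Big)^{1/2}
 \Big(\int\Gamma(\eta)\,\dd\nu\Big)^{1/2}.$$
 Hence $\int\eta^2\,|\LL w_t|\,\dd\nu\leq4\int\Gamma(\eta)\,\dd\nu$, so $\LL w_t$ is
 bounded in $L^1_{\mathrm{loc}}(U)$, uniformly in $t$.

 As $t\to0$, the quotient $w_t/\log t$ tends pointwise to the characteristic function
 $\chi_Z$. Its absolute value is at most $1+h$, since $\log t\leq w_t\leq h$. By
 dominated convergence and \eqref{eq:parts}, for every $\psi\in C_0^\infty(U)$,
 $$\int\chi_Z\,\LL\psi\,\dd\nu
 =\lim_{t\to0}\frac{1}{\log t}\int w_t\,\LL\psi\,\dd\nu
 =\lim_{t\to0}\frac{1}{\log t}\int\psi\,\LL w_t\,\dd\nu=0.$$
 By Remark \ref{rem:Weyl} again, $\chi_Z$ agrees almost everywhere with a continuous
 function. This function can take only the values $0$ and $1$, so it is constant on the
 connected set $U$. The constant is $1$ because $Z$ has interior points. Thus $h=0$
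 almost everywhere.
\end{proof}

\begin{lemma}\label{lem:rho}
 Let $\Omega\subset\RN$ be bounded, open and connected, let $W$ be an open set meeting
 $\Omega$ and contained in it, and let $x_0\in\Omega$. There is
 $\rho\in C^\infty(\RN)$ such that
 $$\LL\rho>0\quad\text{on $\overline{\Omega}\setminus W$},\qquad
 \rho<\rho(x_0)\quad\text{on $\de\Omega$}.$$
\end{lemma}
\begin{proof}
 Let $N\geq2$; for $N=1$ an explicit $\rho$ is given in the Appendix. Put
 $E=\overline{\Omega}\setminus W$, and suppose that no such $\rho$ exists. Then, in the
 Banach space $C(E)\times C(\de\Omega)$, the linear subspace
 $$\Big\{\big((\LL\rho)|_E,\ (\rho(x_0)-\rho)|_{\de\Omega}\big)\,:\,
 \rho\in C^\infty(\RN)\Big\}$$
 is disjoint from the open convex cone of the pairs of strictly positive functions. By
 the Hahn--Banach Theorem, some continuous linear functional is zero on the subspace
 and strictly positive on the cone. By the Riesz Representation Theorem it is given by
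 finite nonnegative measures $\mu$ on $E$ and $\sigma$ on $\de\Omega$, \emph{not both
 zero}. Therefore
\begin{equation}\label{eq:dual}
 \int_E\LL\rho\,\dd\mu=\int_{\de\Omega}\big(\rho-\rho(x_0)\big)\,\dd\sigma
 \qquad\text{for all $\rho\in C^\infty(\RN)$}.
\end{equation}
 We regard $\mu$ as a measure on $\RN$, with $\mu(W)=0$, and we use \eqref{eq:dual}
 three times.
\begin{enumerate}
 \item[(i)] The right-hand side vanishes for $\rho\in C_0^\infty(\Omega\setminus\{x_0\})$.
 Since $N\geq2$, the set $\Omega\setminus\{x_0\}$ is connected, and Lemma
 \ref{lem:zero} gives $\mu(\Omega\setminus\{x_0\})=0$.

 \item[(ii)] Take $\rho\in C_0^\infty(\Omega)$ equal to $1$ near $x_0$. Then $\LL\rho$
 is supported in $\Omega\setminus\{x_0\}$, so by (i) the identity becomes
 $0=-\sigma(\de\Omega)$. Hence $\sigma=0$.

 \item[(iii)] The right-hand side now vanishes for every $\rho$, and Lemma
 \ref{lem:zero} with $U=\RN$ gives $\mu=0$.
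\end{enumerate}
 So $\mu$ and $\sigma$ are both zero, a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:barrier})]
 The second condition in \eqref{eq:barrier} is preserved by sums and by positive
 multiples. As $Q$ is compact, it is enough to find, for each $x_0\in O$, a nonnegative
 $\varphi\in C_0^2(O)$ which satisfies that condition and has $\varphi(x_0)>0$.

 Let $\Omega$ be a bounded connected open set which contains $x_0$, meets $W$, and has
 $\overline{\Omega}\subset O$ (a small neighborhood of a path in $O$ from $x_0$ to
 $W$). Let $\rho$ be given by Lemma \ref{lem:rho} for $\Omega$, $W\cap\Omega$ and
 $x_0$. After subtracting a constant, we have $\rho(x_0)>0$ and $\rho<0$ on
 $\de\Omega$. Write $\rho_+=\max\{\rho,0\}$, and fix an integer $k\geq3$ so large that
 $k\,\LL\rho\geq c\,\rho_+$ on the compact set $\overline{\Omega}\setminus W$. Set
 $$\varphi=\rho_+^{\,k}\quad\text{on $\Omega$},\qquad
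 \varphi=0\quad\text{on $O\setminus\Omega$}.$$
 Then $\varphi$ is $C^2$, its support is a compact subset of $\Omega$, and
 $\varphi(x_0)>0$. By \eqref{eq:chain},
 $$\LL\varphi\geq k\,\rho_+^{\,k-1}\,\LL\rho\geq c\,\varphi
 \qquad\text{on $\Omega\setminus W$},$$
 while $\LL\varphi=0=c\,\varphi$ on $O\setminus\Omega$.
\end{proof}

\section{The Strong Maximum Principle for $\LL$}\label{sec:SMP}
 Here the barrier serves as a comparison function.

\begin{proof}[Proof (of Theorem \ref{th:SMP})]
 In case (1) put $c=0$. Let $m=\max_O u$ and $v=m-u$. In both cases $c\,m\geq0$, so that
 $$v\geq0,\qquad \LL v\leq-c\,u\leq c\,v\qquad\text{on $O$},$$
 and $v(x_0)=0$ for some $x_0\in O$. Suppose that $v\not\equiv0$. Then $\inf_W v>0$ for
 some open ball $W\subseteq O$. Apply Theorem \ref{th:barrier} with $Q=\{x_0\}$ and
 with $c+1$ in place of $c$, and multiply the barrier by a small positive constant. We
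 obtain a nonnegative $\varphi\in C_0^2(O)$ with
 $$\varphi(x_0)>0,\qquad\varphi\leq v\quad\text{on $W$},\qquad
 \LL\varphi\geq(c+1)\,\varphi\quad\text{on $O\setminus W$}.$$
 The function $\varphi-v$ is positive at $x_0$, and it is nonpositive on $W$ and off
 the support of $\varphi$. So it attains a positive maximum at some
 $y\in O\setminus W$. There its gradient vanishes and its Hessian is negative
 semi-definite. Since $A(y)\geq0$ and $\varphi(y)>v(y)\geq0$, we get
 $$0\geq\LL(\varphi-v)(y)\geq\varphi(y)+c(y)\big(\varphi(y)-v(y)\big)>0,$$
 which is absurd. Hence $v\equiv0$.
\end{proof}

\section{The Harnack inequality}\label{sec:Harnack}
 Here the barrier serves as a test function. We first recall, with its proof, a
 standard property of hypoelliptic operators.

\begin{lemma}\label{lem:Montel}
 Let $O\subseteq\RN$ be open. A subset of $\HH_\LL(O)$ which is bounded in
 $L^1_{\mathrm{loc}}(O)$ is bounded in $C^\infty(O)$, and each sequence in it has a
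 subsequence converging locally uniformly to an element of $\HH_\LL(O)$.
\end{lemma}
\begin{proof}
 By \eqref{eq:parts} and Remark \ref{rem:Weyl}, $\HH_\LL(O)$ consists of smooth
 functions, and it coincides with the set of those $u\in L^1_{\mathrm{loc}}(O)$ such
 that $\int u\,\LL\psi\,\dd\nu=0$ for all $\psi\in C_0^\infty(O)$. It is therefore
 closed in both the Fr\'echet spaces $C^\infty(O)$ and $L^1_{\mathrm{loc}}(O)$. The two
 induced topologies are comparable, so they are equal by the Open Mapping Theorem. This
 proves the first claim, and the second follows from the Arzel\`a--Ascoli Theorem.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:Harnack})]
 Enlarging $K$ only strengthens the conclusions, so we may assume that $K$ contains an
 open ball $W$. Consider
 $$\mathcal{F}=\Big\{u\in\HH_\LL(O)\,:\,u\geq0,\quad\sup_K u\leq1\Big\}.$$
 Given a compact set $Q\subset O$, let $\varphi$ be the barrier of Theorem
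 \ref{th:barrier} with $c=1$. If $u\in\mathcal{F}$, then $\int u\,\LL\varphi\,\dd\nu=0$
 by \eqref{eq:parts}. Since $\varphi-\LL\varphi\leq0$ off $W$ and $u\leq1$ on $W$,
\begin{equation}\label{eq:L1}
 \int_Q u\,\dd\nu\leq\int_O u\,\varphi\,\dd\nu
 =\int_O u\,(\varphi-\LL\varphi)\,\dd\nu
 \leq\int_W|\varphi-\LL\varphi|\,\dd\nu.
\end{equation}
 Thus $\mathcal{F}$ is bounded in $L^1_{\mathrm{loc}}(O)$, and Lemma \ref{lem:Montel}
 applies to it.

 If \eqref{eq:Harnack} failed for every $M\geq 1$, after normalization we would have
 $u_n\in\mathcal{F}$ with $\sup_K u_n=1$ and $\inf_K u_n\to0$. A subsequence would
 converge locally uniformly to a nonnegative $u\in\HH_\LL(O)$ with $\max_K u=1$ and
 $\min_K u=0$. Then $-u$ would be a non-constant $\LL$-harmonic function attaining its
 maximum in $O$, against Theorem \ref{th:SMP}. This proves \eqref{eq:Harnack}.

 Finally, as $\mathcal{F}$ is bounded in $C^\infty(O)$, homogeneity gives a constant
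 $C_\alpha$ such that
 $$\sup_K|\de^\alpha u|\leq C_\alpha\sup_K u\leq C_\alpha\,M\inf_K u$$
 for all nonnegative $u\in\HH_\LL(O)$.
\end{proof}

\section{Appendix: Non-total degeneracy and the case $N=1$}\label{sec:appendix}
 It remains to prove Lemma \ref{lem:rho} on the real line. There $\LL$ is elliptic, by
 the following remark, which holds in every dimension.

\begin{remark}\label{rem:NTD}
 \emph{Hypothesis \emph{(HY)} implies \emph{(NTD)}.}

 Suppose that $A(x_0)=0$. For each $\xi\in\RN$, the nonnegative function
 $x\mapsto\langle A(x)\xi,\xi\rangle$ has a minimum at $x_0$, so its gradient vanishes
 there. By polarization, $\nabla a_{i,j}(x_0)=0$ for all $i,j$. Hence $\LL\psi(x_0)=0$
 for every smooth $\psi$, and the Dirac mass at $x_0$ satisfies \eqref{eq:weak}. This
 contradicts Remark \ref{rem:Weyl}.
\end{remark}

\begin{proof}[Proof (of Lemma \ref{lem:rho} for $N=1$)]
 We have $\LL f=a\,f''+b\,f'$ with $a,b$ smooth, and $a>0$ by Remark \ref{rem:NTD}.
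 Write $\Omega=(r,s)$, choose $p<q$ with $[p,q]\subset W$, and fix $\lambda>0$ such
 that $\lambda\,a>|b|$ on $[r,s]$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on
 $(-\infty,p]$ and to $0$ on $[q,\infty)$, and set
 $$\rho(x)=\theta(x)\,e^{\lambda(x-r)}+(1-\theta(x))\,e^{\lambda(s-x)}.$$
 Then $\rho(r)=\rho(s)=1<\rho(x_0)$, and
 $\LL\rho\geq\lambda\,(\lambda\,a-|b|)\,\rho>0$ on $[r,s]\setminus[p,q]$.
\end{proof}

\end{document}
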